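\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
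\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\title[Nullstellensatz for several automorphisms]{Hilbert's Nullstellensatz for skew polynomials with several automorphisms over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R=D[x_1,\ldots,x_n;\sigma_1,\ldots,\sigma_n]$, where $D$ is a division
ring and the $\sigma_i$ are commuting automorphisms. We prove that the weak
Nullstellensatz for $R$ always implies an explicit strong one. When the
automorphisms have rank at most one, we characterize both by one-variable
conditions on twisted centralizers. We also show that every simple
$D[x_1,\ldots,x_n;\sigma]$-module is finite-dimensional over $D$, with no
hypothesis on $D$ or $\sigma$. The restriction on the rank cannot be removed.
For each $n\ge2$ there is a field with $n$ commuting automorphisms over which
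every proper left ideal containing a nonzero polynomial in $n-1$ monomials has
a zero, although the Nullstellensatz fails.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Hilbert's Nullstellensatz says that a consistent polynomial system over an
algebraically closed field has a solution, and it describes the polynomials
that vanish on all solutions. Over a division ring, systems become left ideals
and points become modules of dimension one. We study both statements for
commuting variables, each acting on the coefficients through its own
automorphism.

For central variables, Amitsur and Small \cite{AS} showed that simple modules
are finite-dimensional. Alon and Paran \cite{AP} proved the Nullstellensatz
over the quaternions, and Aryapoor gave it an explicit strong form
\cite{AryQuat}. Aryapoor \cite{AryCentral} also showed that the weak form is
governed by algebraic closure of centralizers. Paran \cite{Paran} recently
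proved that it can hold in $n$ central variables and fail in $n+1$, for any
$n\ge1$.

Rings with several commuting automorphisms appear in \cite{PVNoether}, and zeros
for a single automorphism are studied in \cite{ABP}. Aryapoor \cite{ArySkew}
proved that simple modules over $D[x_1,\ldots,x_n;\sigma,\delta]$ are
finite-dimensional when $D[x;\sigma,\delta]$ has a nonconstant central
polynomial. The work closest to ours is that of Hoang, Thieu, and Toan
\cite[Theorem~1.2]{HTT}, who characterized the weak Nullstellensatz when
$\sigma_1=\cdots=\sigma_n$. We extend their criterion to all tuples of rank at
most one, add the strong Nullstellensatz in every rank, and show that their
reduction to one variable breaks down in higher rank. We also remove
Aryapoor's hypothesis when $\delta=0$.

\subsection{Notation and closure conditions}
Modules are left modules, and dimension means left $D$-dimension unless another
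division ring is named. Put $\N=\{0,1,\ldots\}$ and $\Int(u)(d)=udu^{-1}$. Fix
commuting automorphisms $\sigma_1,\ldots,\sigma_n$ of a division ring $D$, and
write $\sigma^\alpha=\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}$. We use the
Noetherian domains
\[
R=\bigoplus_{\alpha\in\N^n}Dx^\alpha\ \subseteq\
A=\bigoplus_{\alpha\in\Z^n}Dx^\alpha,
\qquad (dx^\alpha)(d'x^\beta)=d\,\sigma^\alpha(d')x^{\alpha+\beta}.
\]
Let $R_m$ be the subring generated by $D$ and $x_1,\ldots,x_m$.

A tuple $\ba\in D^m$, with $0\le m\le n$, is \emph{admissible} if
$\sigma_i(a_j)a_i=\sigma_j(a_i)a_j$ for all $i,j\le m$. The rule
$x_i\cdot d=\sigma_i(d)a_i$ then makes $D$ an $R_m$-module $D_\ba$. Set
\[
f(\ba)=f\cdot1,\qquad
\mathfrak m_\ba=\sum_{i\le m}R_m(x_i-a_i),\qquad
C(\ba)=\{c\in D:\sigma_i(c)a_i=a_ic\text{ for all }i\le m\}.
\]
We call the division ring $C(\ba)$ the \emph{twisted centralizer} of $\ba$.
Write $\bb\sim\ba$ if there is $u\in D^\times$ with $b_i=\sigma_i(u)a_iu^{-1}$
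for all $i$. In that case $C(\bb)=uC(\ba)u^{-1}$. Each $\sigma_j$, applied
coordinatewise, preserves admissibility and the relation $\sim$.

For a left ideal $I\subseteq R$, let $\mathcal V(I)$ be its set of
\emph{zeros}, the admissible $\ba\in D^n$ at which all of $I$ vanishes. Let
$\mathcal I(X)$ be the set of polynomials vanishing on $X$. Following
\cite{AryQuat}, put
\[
\sqrt I=\Bigl\{f\in R:\text{ for each }c\in D\text{ there is }N\ge1
\text{ with }(cf)^N\in\sum_{j=0}^NI(cf)^j\Bigr\}.
\]

A division ring $E$ with an automorphism $\theta$ is \emph{right algebraically
closed} if every nonconstant element of $E[t;\theta]$ has a right factor of
degree one. We omit $\theta$ when it is the identity. By Euclidean division,
simple $E[t;\theta]$-modules are finite-dimensional over $E$, and closure means
that they all have dimension one. Replacing $t$ by $c^{-1}t$ shows that closure
is unchanged when $\theta$ is replaced by $\Int(c^{-1})\circ\theta$.

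Let $m<n$, let $\tau=\sigma_{m+1}$, and let $\ba\in D^m$ be admissible. For
$u\in D^\times$,
\begin{equation}\label{eq:extend}
(\ba,u)\text{ is admissible}\quad\Longleftrightarrow\quad
\tau(a_i)=\sigma_i(u)a_iu^{-1}\text{ for all }i\le m.
\end{equation}
For such a $u$, the map $\Int(u^{-1})\circ\tau$ restricts to an automorphism
$\theta_u$ of $C(\ba)$. Any other choice has the form $uc$ with
$c\in C(\ba)^\times$, so the closure of $(C(\ba),\theta_u)$ does not depend on
$u$.

\begin{definition}
Condition $\Hc$ is the following. Whenever $0\le m<n$ and an admissible
$\ba\in D^m$ satisfies $\sigma_{m+1}^\ell(\ba)\sim\ba$ for some $\ell\ge1$,
there is $u\in D^\times$ such that $(\ba,u)$ is admissible and
$(C(\ba),\theta_u)$ is right algebraically closed.

For $n\ge2$, condition $\Cc$ consists of two requirements:
\begin{itemize}
\item[(1)] the centralizer in $D$ of each commuting $(n-2)$-tuple is right
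algebraically closed;
\item[(2)] for each commuting $(n-1)$-tuple $\bb$ in $D$ and each $i$, there is
$u\in D^\times$ with $\sigma_i(\bb)=u\bb u^{-1}$.
\end{itemize}
\end{definition}

\begin{definition}
The \emph{central lattice} is the group
\[
\Lambda=\{\lambda\in\Z^n:cx^\lambda\text{ is central in }A
\text{ for some }c\in D^\times\}.
\]
The \emph{rank} of $(\sigma_1,\ldots,\sigma_n)$ is $r=n-\rank\Lambda$. The tuple
is \emph{positive} if some nonzero homomorphism $\chi:\Z^n\to\Z$ vanishes on
$\Lambda$ and is nonnegative on $\N^n$. Put $\rho=r-1$ for a positive tuple and
$\rho=r$ otherwise.
\end{definition}

Over a field, $r$ is the torsion-free rank of the group generated by the
$\sigma_i$. Over any $D$, if $\sigma_i=\sigma^{d_i}$ with $d_i\in\Z$, then
$\Lambda$ contains the kernel of $\alpha\mapsto\sum d_i\alpha_i$. Hence $r\le1$,
and $\rho=0$ when all $d_i\ge0$.

\subsection{The main results}

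\begin{theorem}[Nullstellensatz]\label{thm:main}
For any commuting automorphisms $\sigma_1,\ldots,\sigma_n$ of a division ring
$D$, the following are equivalent.
\begin{enumerate}
\item $\Hc$ holds and every simple $R$-module is finite-dimensional.
\item Every simple $R$-module has dimension one.
\item The maximal left ideals of $R$ are the $\mathfrak m_\ba$ with $\ba\in D^n$
admissible.
\item Every proper left ideal of $R$ has a zero.
\item $\mathcal I(\mathcal V(I))=\sqrt I$ for every left ideal $I$ of $R$.
\end{enumerate}
If $\rho=0$, these conditions are equivalent to $\Hc$. If $r=\rho=1$, they are
equivalent to $\Hc$ and $\Cc$ together.
\end{theorem}

We say that \emph{the Nullstellensatz holds} when (i)--(v) do. The last two
assertions cover every tuple of rank at most one. The first of them comes from
an unconditional bound on the growth of simple modules.

\begin{theorem}[Skew Amitsur--Small theorem]\label{thm:growth}
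Let $M$ be a simple $R$-module and let $v\in M$. Then
\[
\dim_D\sum_{\alpha\in\N^n,\ |\alpha|\le k}Dx^\alpha v=O(k^\rho)
\qquad(k\to\infty).
\]
In particular, for any $D$, any automorphism $\sigma$, and any
$d_1,\ldots,d_n\ge0$, every simple module over
$D[x_1,\ldots,x_n;\sigma^{d_1},\ldots,\sigma^{d_n}]$ is finite-dimensional.
\end{theorem}

The criterion of \cite{HTT} is the case $d_1=\cdots=d_n=1$ of the next result.

\begin{corollary}\label{cor:weights}
Let $n\ge2$ and $\sigma_i=\sigma^{d_i}$, where the $d_i$ are positive integers
with greatest common divisor $1$. The Nullstellensatz holds if and only if
$(D,\sigma)$ is right algebraically closed and, for each $a\in D^\times$, so is
the centralizer of every commuting $(n-2)$-tuple in
$E_a=\{c\in D:\sigma(c)a=ac\}$.
\end{corollary}

One may ask whether $\Hc$ suffices for all tuples. It does not, and the
condition $\rho=0$ is sharp. Let $F=\bigcup_{m\ge1}\CC((s^{1/m}))$. For a real
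number $q>0$, let $\varphi_q$ be the automorphism
$\sum c_\nu s^\nu\mapsto\sum c_\nu q^\nu s^\nu$ of $F$.

\begin{theorem}[Puiseux series]\label{thm:puiseux}
Let $D=F$ and $\sigma_i=\varphi_{q_i}$. Then $\Hc$ always holds, but the
Nullstellensatz holds if and only if $\rho=0$. Every subgroup
$\Lambda\subseteq\Z^n$ with torsion-free quotient is the central lattice of such
a tuple.
\end{theorem}

In rank one, $\Cc$ repairs this failure. In higher rank, the next theorem shows
that no solvability test in fewer variables can do so, even if arbitrary
monomials are allowed as variables.

\begin{theorem}[No reduction in higher rank]\label{thm:generic}
For each $n\ge2$ there are a field $K$, commuting automorphisms
$\sigma_1,\ldots,\sigma_n$ of rank $n$, and $c\in K$ with the following
properties.
\begin{enumerate}
\item A proper left ideal of $R$ has a zero whenever it contains a nonzero
polynomial whose exponents lie in an affine hyperplane. This includes
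polynomials in any $n-1$ monomials and polynomials with at most $n$ terms.
\item $\Hc$ holds.
\item The polynomial $f=1-(c+x_2+\cdots+x_n)x_1x_2\cdots x_n$ has no zero.
\item Some simple $R$-module attains the exponent $\rho=n-1$ in
Theorem~\ref{thm:growth}.
\end{enumerate}
\end{theorem}

Thus, for $r\ge2$, we do not replace finite-dimensionality in
Theorem~\ref{thm:main}(i) by a closure condition. Theorem~\ref{thm:generic}
shows that such a condition would have to involve equations in $r$ independent
variables, at least when $r=n$.

\subsection{Outline of the proof}
Section~\ref{sec:prelim} treats point modules. Section~\ref{sec:contraction}
adapts the contraction theorem of \cite[Theorem~3.2]{HTT}, which goes back to
\cite{AS,ArySkew}, and deduces the strong Nullstellensatz from the weak one.
Section~\ref{sec:finite} proves that $\Hc$ governs finite-dimensional modules.
It uses eigenspaces and test modules as in \cite{HTT}, but adds one variable at
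a time.

In Section~\ref{sec:dimension}, a simple module is written as a sum of
translates of a finite-dimensional piece. Positivity forces a relation among
these translates, an observation found in \cite[Lemma~5.1]{HTT}. We use that
relation to bound growth, by a count familiar from the theory of crossed
products \cite{MP,BG}. Section~\ref{sec:generic} builds the field $K$ by the
standard device of adjoining generic solutions. To show that $f$ remains
unsolvable, we linearize with K\"ahler differentials, in the manner of
\cite{Ax}. Section~\ref{sec:proofs} assembles the proofs, and
Section~\ref{sec:examples} gives examples.

\section{Evaluation and preliminary module lemmas}\label{sec:prelim}

For an $R_m$-module $M$ and $\ba\in D^m$, put
$M^\ba=\{v\in M:x_iv=a_iv\text{ for all }i\le m\}$.

\begin{lemma}\label{lem:points}
Let $M$ be an $R_m$-module and let $\ba\in D^m$.
\begin{enumerate}
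\item If $\ba$ is admissible, then $\mathfrak m_\ba$ is the kernel of
$f\mapsto f(\ba)$ and is a maximal left ideal.
\item If $0\ne v\in M^\ba$, then $\ba$ is admissible, $Dv\cong D_\ba$, and $v$
has annihilator $\mathfrak m_\ba$. Every one-dimensional module is isomorphic
to some $D_\ba$, and $D_\ba\cong D_\bb$ if and only if $\ba\sim\bb$.
\item If $(v_j)$ is a $D$-independent family in $M^\ba$, then
$M^\ba\cap\sum_jDv_j=\sum_jC(\ba)v_j$. In particular, $M^\ba$ is a left
$C(\ba)$-space of dimension at most $\dim_DM$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel in (i) is a left ideal containing each $x_i-a_i$. Since
$x^\beta x_i\equiv\sigma^\beta(a_i)x^\beta$ modulo $\mathfrak m_\ba$, we have
$R_m=D+\mathfrak m_\ba$. Constants evaluate to themselves, which proves (i).

For (ii), the equality $x_ix_jv=x_jx_iv$ is admissibility, and $d\mapsto dv$ is
the required isomorphism. Replacing $v$ by $uv$ replaces $a_i$ by
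$\sigma_i(u)a_iu^{-1}$.

The first assertion of (iii) follows from
\[
(x_i-a_i)\sum_jd_jv_j=\sum_j\bigl(\sigma_i(d_j)a_i-a_id_j\bigr)v_j.
\]
For the second, apply it to a maximal $D$-independent family in $M^\ba$.
\end{proof}

For a subgroup $H\subseteq\Z^n$, let $A_H=\bigoplus_{\alpha\in H}Dx^\alpha$.
This is a Noetherian domain normalized by every $x^\alpha$, and $A$ is free over
it on both sides. For $S\subseteq\{1,\ldots,n\}$, write $A_S$ for $A_{\Z^S}$.

\begin{lemma}\label{lem:support}
On a simple $R$-module $M$, each $x_i$ acts as zero or bijectively. If $S$ is
the set of indices of the second kind, then $M$ is a simple $A_S$-module.
\end{lemma}
\begin{proof}
Since $x_iR=Rx_i$, the kernel and image of $x_i$ are submodules. The bijective
actions can be inverted, which gives the $A_S$-structure. Every $A_S$-submodule
is an $R$-submodule.
\end{proof}

We call $S$ the \emph{support} of $M$.

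\section{Contraction in an auxiliary central variable}\label{sec:contraction}

\begin{proposition}\label{prop:contraction}
Let $y$ be a central variable, let $M$ be a simple $R[y]$-module, and let
$v\in M$. Then some nonzero element of $D[y]$ annihilates $v$. Hence $D[y]v$ is
finite-dimensional and $M$ is finitely generated over $R$.
\end{proposition}
\begin{proof}
Assume $v\ne0$, put $P=D[y]$, and fix a monomial order on $\N^n$. Since
$x^\beta P=Px^\beta$, the sets
\[
M_{\le\alpha}=\sum_{\beta\le\alpha}x^\beta Pv,\qquad
M_{<\alpha}=\sum_{\beta<\alpha}x^\beta Pv
\]
are $P$-submodules, and $J_\alpha=\{b\in P:x^\alpha bv\in M_{<\alpha}\}$ is a
left ideal of $P$. We have $J_\alpha\subseteq J_{\alpha+\beta}$, and we must
prove $J_0\ne0$.

\step{Step 1: Choose a central polynomial.}
By Dickson's lemma there are finitely many nonzero $h_j\in P$ such that each
nonzero $J_\alpha$ contains one of them. The module $Y=\bigoplus_jP/Ph_j$ is
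finite-dimensional. Consider the monic irreducible polynomials in $y$ over the
prime field of $D$. They are central in $R[y]$ and pairwise coprime, so their
kernels on $Y$ are $D$-subspaces whose sum is direct. There are infinitely many
of them, so one, say $q$, acts bijectively on $Y$.

If $J_\alpha\ne0$, then $q$ is surjective on the finite-dimensional space
$P/J_\alpha$, hence injective. It is also injective on $P$. Thus, for all
$\alpha$,
\begin{equation}\label{eq:saturated}
qb\in J_\alpha\quad\Longrightarrow\quad b\in J_\alpha.
\end{equation}

\step{Step 2: Divide $v$ by $q$.}
If $qv=0$, we are done. Otherwise $qM=M$, so $v=qw$ for some $w$. Take the least
$\alpha$ with $w\in M_{\le\alpha}$, and write $w=x^\alpha bv+w'$ with $b\in P$
and $w'\in M_{<\alpha}$. If $\alpha\ne0$, then
$x^\alpha qbv=v-qw'\in M_{<\alpha}$. By \eqref{eq:saturated},
$w\in M_{<\alpha}$, contrary to the choice of $\alpha$. So $w=bv$, and
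$0\ne1-qb\in J_0$. Finally, $M=R\cdot D[y]v$.
\end{proof}

The next proof uses the Rabinowitsch trick, as does that of \cite{AryQuat}. The
argument there needs the weak Nullstellensatz for $R[y]$, which by \cite{Paran}
does not follow from that for $R$. Proposition~\ref{prop:contraction} lets us
avoid it.

\begin{proposition}\label{prop:strong}
If every simple $R$-module has dimension one, then
$\mathcal I(\mathcal V(I))=\sqrt I$ for every left ideal $I$.
\end{proposition}
\begin{proof}
Suppose $\ba\in\mathcal V(I)$ and $f(\ba)\ne0$. Then $h=f(\ba)^{-1}f$ fixes
$1\in D_\ba$. So $h^N\cdot1=1$ while $Ih^j\cdot1=0$, and $f\notin\sqrt I$.

Conversely, let $f$ vanish on $\mathcal V(I)$, and let $h=cf$ with $c\in D$. We
claim that $I$ and $1-yh$ generate the unit left ideal of $R[y]$. If not, some
simple $R[y]$-module $M$ has a generator $v$ with $Iv=0$ and $v=yhv$. By
Proposition~\ref{prop:contraction}, $M$ is finitely generated over $R$. Hence
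there is an $R$-linear surjection $\pi$ from $M$ onto a one-dimensional module.

Each $\pi(y^jv)$ is killed by $I$. If it is nonzero, its annihilator is
$\mathfrak m_\bb$ for some $\bb\in\mathcal V(I)$. In either case it is killed by
$h$. Therefore
\[
\pi(y^jv)=h\,\pi(y^{j+1}v)=0\qquad(j\ge0).
\]
The vectors $y^jv$ generate $M$ over $R$, so $\pi=0$. This contradiction proves
the claim.

Write $1=\sum_jg_jy^j+g(1-yh)$ with $g_j\in I$ and $g\in R[y]$. Choose $N$
larger than all $y$-degrees that occur. The left $R$-linear map
$y^j\mapsto h^{N-j}$, defined for $0\le j\le N$, kills $g(1-yh)$. Applying it
gives $h^N=\sum_jg_jh^{N-j}$.
\end{proof}

\section{The finite-dimensional criterion}\label{sec:finite}

\begin{proposition}\label{prop:finite}
Every finite-dimensional simple $R$-module has dimension one if and only if
$\Hc$ holds.
\end{proposition}
\begin{proof}
Throughout, $0\le m<n$, $x=x_{m+1}$, $\tau=\sigma_{m+1}$, and $i$ ranges over
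$1,\ldots,m$.

\step{Step 1: Sufficiency.}
Assume $\Hc$. We prove the assertion for $R_0=D,R_1,\ldots,R_n$ in turn. Suppose
it is known for $R_m$, and let $M$ be a finite-dimensional simple
$R_{m+1}$-module. If $xM=0$, then $M$ is simple over $R_m$. So assume that $x$
is bijective.

A simple $R_m$-submodule provides $\ba\in D^m$ and $0\ne v\in M^\ba$. Then
$0\ne x^jv\in M^{\tau^j(\ba)}$ for all $j\ge0$. Since $M$ has finite length over
$R_m$, two of the modules $D_{\tau^j(\ba)}$ are isomorphic. Hence
$\tau^\ell(\ba)\sim\ba$ for some $\ell\ge1$. Take $u$ as in $\Hc$, and put
$C=C(\ba)$ and $t=u^{-1}x$. By \eqref{eq:extend}, for $w\in M^\ba$,
\[
x_i(tw)=\sigma_i(u^{-1})\tau(a_i)xw=a_i\,tw.
\]
Also $tc=\theta_u(c)t$ for $c\in C$. Thus $M^\ba$ is a nonzero
$C[t;\theta_u]$-module, finite-dimensional over $C$ by Lemma~\ref{lem:points}.
By closure it has a submodule $Cw$ with $w\ne0$. Then $Dw$ is an
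$R_{m+1}$-submodule, so $M=Dw$.

\step{Step 2: Extend a periodic point.}
Now assume that the finite-dimensional simple $R$-modules have dimension one.
Letting the remaining variables act as zero, we see that each nonzero
finite-dimensional $R_{m+1}$-module has a one-dimensional submodule.

Let $\ba\in D^m$ be admissible, with $\tau^\ell(a_i)=\sigma_i(b)a_ib^{-1}$ for
some $b\in D^\times$. On $\bigoplus_{j=0}^{\ell-1}De_j$ define semilinear
actions by
\[
x_ie_j=\tau^j(a_i)e_j,\qquad xe_j=e_{j+1}\ \ (j<\ell-1),\qquad
xe_{\ell-1}=be_0.
\]
They commute, and $x$ is bijective. A one-dimensional submodule is isomorphic
over $R_m$ to some $D_{\tau^j(\ba)}$. It therefore has a generator $v$ with
$x_iv=\tau^j(a_i)v$ and $xv=u'v$, where $u'\ne0$. So $(\tau^j(\ba),u')$ is
admissible, and so is $(\ba,u)$ for $u=\tau^{-j}(u')$.

\step{Step 3: Prove closure.}
Put $C=C(\ba)$, and let $V$ be a simple $C[t;\theta_u]$-module. On the
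finite-dimensional space $M=D\otimes_CV$ define
\[
x_i(d\otimes v)=\sigma_i(d)a_i\otimes v,\qquad
x(d\otimes v)=\tau(d)u\otimes tv.
\]
These maps are well defined because $\sigma_i(c)a_i=a_ic$ and
$\tau(c)u=u\theta_u(c)$ for $c\in C$. They commute because $(\ba,u)$ is
admissible. Over $R_m$, the module $M$ is a direct sum of copies of $D_\ba$, and
$M^\ba=1\otimes V$ by Lemma~\ref{lem:points}(iii).

A one-dimensional $R_{m+1}$-submodule thus has a generator $w=1\otimes v$. Then
\[
1\otimes tv=u^{-1}xw\in Dw\cap M^\ba=Cw.
\]
Hence $Cv$ is a nonzero submodule of $V$, and $\dim_CV=1$.
\end{proof}

\section{The dimension of simple modules}\label{sec:dimension}

\subsection{Translates of a finite-dimensional piece}
Let $M$ be a simple $R$-module with support $S$. Put $\Lambda_S=\Lambda\cap\Z^S$,
and let $\bar\Lambda_S$ consist of the vectors having a nonzero multiple in
$\Lambda_S$. Choose a splitting $\Z^S=\bar\Lambda_S\oplus\Gamma$ with
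$\Gamma\cong\Z^{r'}$. Since $\Gamma\cap\Lambda=0$, we have $r'\le r$. Put
$B=A_{\bar\Lambda_S}$. Choose central elements $z_j=c_jx^{\lambda_j}$ of $A$,
$1\le j\le p$, whose exponents form a basis of $\Lambda_S$.

\begin{lemma}\label{lem:translates}
$M$ contains a finite-dimensional simple $B$-submodule $W$. The translates
$W_g=x^gW$, $g\in\Gamma$, are simple $B$-submodules of the same dimension. If
$\pi:\Z^S\to\Gamma$ is the projection, then
\begin{equation}\label{eq:forward}
M=\sum_{\alpha\in\N^S}W_{\pi(\alpha)}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $0\ne v\in M$. Letting $y$ act as $z_j$ makes $M$ a simple $R[y]$-module. By
Proposition~\ref{prop:contraction}, some $z_j^{m_j}v$ is a $D$-combination of
the $z_j^kv$ with $k<m_j$. The $z_j$ commute with $D$ and with one another, so
$U=D[z_1,\ldots,z_p]v$ is finite-dimensional. Each $z_j$ is injective on $U$,
hence bijective. Thus $Bv=\sum_\beta x^\beta U$, where $\beta$ runs over
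representatives of the finite group $\bar\Lambda_S/\Lambda_S$.

So $Bv$ is finite-dimensional and contains a simple $B$-submodule $W$. Each
$x^g$ normalizes $B$ and acts by a semilinear bijection, which gives the
assertion on translates. Finally, $M=RW$ and $x^\alpha W=W_{\pi(\alpha)}$ for
$\alpha\in\Z^S$.
\end{proof}

\begin{lemma}\label{lem:boxes}
Let $Q_k=[-k,k]^{r'}\cap\Gamma$ and $M_k=\sum_{g\in Q_k}W_g$. Then
$\dim M_k=O(k^{r'})$. If the sum $\sum_{g\in\Gamma}W_g$ is not direct, then
$\dim M_k=O(k^{r'-1})$.
\end{lemma}
\begin{proof}
The first bound is clear. Order $\Gamma$ lexicographically, and take the largest
index $g_0$ in a nontrivial relation among the $W_g$. Then $W_{g_0}$ meets a
finite sum of earlier translates nontrivially. Being simple, it is contained in
that sum. Multiplying by monomials, we obtain a finite set $E\subseteq\Gamma$ of
negative elements with
\[
W_g\subseteq\sum_{h\in E}W_{g+h}\qquad\text{for all }g\in\Gamma.
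\]
By induction along the finite ordered set $Q_k$, the space $M_k$ is spanned by
those $W_g$ with $g\in Q_k$ and $g+E\not\subseteq Q_k$. These $g$ lie within a
bounded distance of the boundary of the box, so there are $O(k^{r'-1})$ of them.
\end{proof}

\subsection{Rank one with opposite signs}
For $k$ central variables we have $\Lambda=\Z^k$. Lemma~\ref{lem:translates}
then gives $M=W$, which is the theorem of Amitsur and Small. In this setting
$\Hc$ says that centralizers of commuting tuples of length less than $k$ are
right algebraically closed, and shorter tuples may be padded with zeros.
Proposition~\ref{prop:finite} therefore recovers Aryapoor's criterion in the
following form:
\begin{equation}\label{eq:central}
\Cc(1)\quad\Longleftrightarrow\quad
\text{all simple $D[z_1,\ldots,z_{n-1}]$-modules have dimension one.}
\end{equation}

\begin{proposition}\label{prop:mixed}
Suppose $r=\rho=1$.
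\begin{enumerate}
\item If $\Cc$ holds, every simple $R$-module is finite-dimensional.
\item If every simple $R$-module has dimension one, then $\Cc$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\chi:\Z^n\to\Z$ be nonzero and vanish on $\Lambda$. As the tuple is not
positive, $\chi$ takes both signs on the standard basis. In particular $n\ge2$.

\step{Step 1: Proof of \textup{(i)}.}
Suppose $M$ is simple and infinite-dimensional. By Lemma~\ref{lem:boxes}, $r'=1$
and $M=\bigoplus_{k\in\Z}t^kW$, where $t=x^g$ and $g$ generates $\Gamma$. Since
$p\le n-1$, \eqref{eq:central} gives $0\ne v\in W$ with $z_jv=b_jv$, where the
$b_j\in D^\times$ commute. Then $z_jt^kv=\sigma^{kg}(b_j)t^kv$. Condition
$\Cc(2)$ extends to the group generated by the $\sigma_i$. So some nonzero
multiple $v_k$ of $t^kv$ satisfies $z_jv_k=b_jv_k$ for all $j$.

Every $t^kW=Bv_k$ is therefore a simple quotient of the finite-dimensional
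module $B/\sum_jB(z_j-b_j)$. Two of them are isomorphic. After translating, we
get a $B$-isomorphism $\phi:W\to t^\ell W$ with $\ell\ge1$. The formula
$\Phi(t^kw)=t^k\phi(w)$ defines an injective $A_S$-endomorphism of $M$ that
raises degrees by $\ell$. For $w\ne0$, the vector $(\Phi-1)w$ has at least two
nonzero homogeneous components. Thus $(\Phi-1)M$ is a nonzero proper submodule,
a contradiction.

\step{Step 2: Simple $A$-modules are simple over $R$.}
Since $\chi$ takes both signs, its kernel contains a vector with all entries
positive, and hence so does $\Lambda$. A corresponding central element
$z=cx^\lambda$ lies in $R$, and $A=R[z^{-1}]$. A simple $A$-module is thus a
simple $R[y]$-module with $y$ acting as $z^{-1}$. For $v\ne0$,
Proposition~\ref{prop:contraction} gives $\sum_{j=0}^mq_jz^{-j}v=0$ with
$q_j\in D$, $q_m\ne0$, and $m\ge1$. Multiplying by $z^{m-1}$ shows that
$z^{-1}v\in Rv$. So every $R$-submodule is an $A$-submodule.

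\step{Step 3: Proof of \textup{(ii)}.}
Write $A_\Lambda=D[z_1^{\pm1},\ldots,z_{n-1}^{\pm1}]$ with the $z_j$ central in
$A$. Let $W$ be a simple $D[z_1,\ldots,z_{n-1}]$-module. If some $z_j$ acts as
zero, let it act as the identity instead. This does not change the submodules.
Now $W$ is a simple $A_\Lambda$-module.

The nonzero cyclic module $A\otimes_{A_\Lambda}W$ has a simple quotient $M$.
The image of $W$ generates $M$, so $W$ embeds in $M$. By Step~2, $\dim M=1$.
Hence $W=M$, and \eqref{eq:central} gives $\Cc(1)$.

For $\Cc(2)$, we may replace zero entries of $\bb$ by $1$. Take $W=Dv$ with
$z_jv=b_jv$. In $M=W$ we have $x_iv=a_iv$ with $a_i\ne0$. The equality
$x_iz_jv=z_jx_iv$ reads $\sigma_i(b_j)a_i=a_ib_j$, as required.
\end{proof}

\section{Generic solutions of thin systems}\label{sec:generic}

In this section $n\ge2$ and the coefficient ring is a field $K$. We regard $K$
as an $A$-module through $x^\alpha\cdot w=\sigma^\alpha(w)$. An element of $A$
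is \emph{thin} if it is nonzero and belongs to $A_H$ for some $H$ of rank less
than $n$. A left ideal is \emph{thin} if it contains a thin element.

For an $A$-module $N$, let $T_H(N)$ be the set of vectors killed by a nonzero
element of $A_H$. The Ore condition makes it an $A_H$-submodule. Since monomials
normalize $A_H$, it is an $A$-submodule.

\begin{lemma}\label{lem:torsionfree}
Let $\gamma_1,\ldots,\gamma_n$ be a basis of $\Z^n$, put $y_i=x^{\gamma_i}$, and
let $f=1-\sum_ic_iy_i$ with all $c_i\in K^\times$. Then no product of thin
elements belongs to $Af$.
\end{lemma}
\begin{proof}
Put $N=A/Af$ and $e=1+Af$. It suffices to show that $e\ne0$ and that $T=T_H(N)$
vanishes for every $H$ of rank $n-1$. Indeed, thin elements then act injectively
on $N$.

Choose a nonzero $\chi:\Z^n\to\Z$ vanishing on $H$. The \emph{width} of a
nonzero element of $A$ is the difference between the largest and smallest values
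of $\chi$ on its exponents. Widths add under multiplication, and $f$ has
positive width. Therefore
\begin{equation}\label{eq:width}
Af\cap A_H=0,
\end{equation}
and in particular $e\ne0$.

Suppose $T\ne0$. Let $P_k$ be the $K$-span of the monomials of degree at most
$k$ in $y_1,\ldots,y_n$, and define $P'_k$ in the same way from
$y_1,\ldots,y_{n-1}$. The relation $y_ne=c_n^{-1}(1-\sum_{i<n}c_iy_i)e$ gives
$P_ke=P'_ke$. After multiplication by a monomial, a nonzero element of $T$
therefore has the form $qe$ with $0\ne q\in P'_m$ for some $m$. The subspace
$P'_{k-m}q\subseteq P'_k$ kills the image $\bar e$ of $e$ in $N/T$. Hence
\[
\dim P_k\bar e\le\dim P'_k-\dim P'_{k-m}=O(k^{n-2}).
\]

Let $h_1,\ldots,h_{n-1}$ be a basis of $H$. Consider the $(k+1)^{n-1}$ monomials
with exponents $\sum k_ih_i$, where $0\le k_i\le k$. After multiplication by a
common monomial they lie in $P_{bk}$, with $b$ independent of $k$. Monomials act
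by semilinear bijections, so for large $k$ the vectors $x^{\sum k_ih_i}\bar e$
are linearly dependent. Thus $pe\in T$ for some nonzero $p\in A_H$. Then
$p'pe=0$ for some nonzero $p'\in A_H$, contradicting \eqref{eq:width}.
\end{proof}

\begin{proposition}\label{prop:generic}
There are a field $K$ with commuting automorphisms of rank $n$ and an element
$c\in K^\times$ such that:
\begin{enumerate}
\item every thin proper left ideal of $A$ annihilates a nonzero element of $K$;
\item $f=1-(c+x_2+\cdots+x_n)x_1\cdots x_n$ annihilates no nonzero element of
$K$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Adjoin solutions.}
Let $K_0=\Q(c_\alpha:\alpha\in\Z^n)$, with independent indeterminates
$c_\alpha$. Put $\sigma^\beta(c_\alpha)=c_{\alpha+\beta}$ and $c=c_0$. Given
$K_j$, let $A^{(j)}$ be its skew Laurent ring. Let $K_{j+1}$ be the fraction
field of the symmetric algebra over $K_j$ of
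\[
\bigoplus_JA^{(j)}/J,
\]
where $J$ runs over the thin proper left ideals of $A^{(j)}$. The $x_i$ act on
this space by commuting semilinear bijections. They therefore extend the
$\sigma_i$ to commuting automorphisms of $K_{j+1}$. The element $u_J=1+J$ of
$K_{j+1}$ is nonzero and is killed by $J$. The elements $\sigma^\alpha(u_J)$
generate $K_{j+1}$ over $K_j$.

Put $K=\bigcup_jK_j$. The action of $\Z^n$ is faithful, so the rank is $n$. A
thin proper left ideal of $A$ has a finite generating set that includes a thin
element. This set lies in some $A^{(j)}$ and generates a thin proper left ideal
$J$ there. The element $u_J$ proves (i).

\step{Step 2: Filter the differentials.}
The module of K\"ahler differentials $\Omega=\Omega_{K/\Q}$ is an $A$-module
through $x^\alpha(a\,\dd b)=\sigma^\alpha(a)\,\dd\sigma^\alpha(b)$. For
$p=\sum p_\alpha x^\alpha$ and $w\in K$,
\begin{equation}\label{eq:leibniz}
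\dd(p\cdot w)=p\,\dd w+\sum_\alpha\sigma^\alpha(w)\,\dd p_\alpha.
\end{equation}
Let $\Omega_j$ be the $K$-span of $\dd K_j$, which is an $A$-submodule. In
characteristic zero, algebraically independent elements have linearly
independent differentials. So $\Omega_0=A\,\dd c$ is free of rank one.

The quotient $N_j=\Omega_{j+1}/\Omega_j$ is generated by the classes of the
$\dd u_J$. By \eqref{eq:leibniz}, each of these is killed by a thin element.
Every element of $N_j$ is thus a finite sum $\omega_1+\cdots+\omega_k$ with
$\omega_i\in T_{H_i}(N_j)$ and $\rank H_i<n$. A thin element killing $\omega_1$
leaves a shorter sum of the same kind. By induction on $k$ and then on $j$, each
element of $\Omega$ is carried into $\Omega_0$ by a product of thin elements.

\step{Step 3: Exclude a solution of $f$.}
Put $y_1=x_1\cdots x_n$ and $y_i=x_iy_1$ for $i\ge2$. Their exponents form a
basis of $\Z^n$, and $f=1-cy_1-y_2-\cdots-y_n$. Suppose $f\cdot u=0$ with
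$u\in K^\times$. By \eqref{eq:leibniz} and Step~2,
\[
f\,\dd u=b\,\dd c,\qquad g\,\dd u=q\,\dd c,
\]
where $b=y_1\cdot u\in K^\times$, $q\in A$, and $g$ is a product of thin
elements. The Ore condition gives nonzero $f',g'\in A$ with $g'f=f'g$. Applying
this element to $\dd u$ and using the freeness of $\Omega_0$, we get
$g'b=f'q$. Hence $f'g=f'qb^{-1}f$, so $g=qb^{-1}f\in Af$. This contradicts
Lemma~\ref{lem:torsionfree}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:growth}}]
Use the notation of Lemmas~\ref{lem:translates} and~\ref{lem:boxes}. There is a
constant $b\in\N$ such that $x^\alpha v\in M_{b(k+1)}$ whenever $|\alpha|\le k$.
So it suffices to bound $\dim M_k$. If the tuple is not positive, then
$r'\le r=\rho$ and we are done.

Suppose it is positive, with witness $\chi$. If $\chi(\Gamma)=0$, then
$\Gamma\oplus\Lambda\subseteq\ker\chi$, whence $r'\le r-1=\rho$. Otherwise,
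choose $g\in\Gamma$ with $\chi(g)<0$. Since $\chi$ vanishes on $\bar\Lambda_S$,
every index in \eqref{eq:forward} satisfies
$\chi(\pi(\alpha))=\chi(\alpha)\ge0$. So $W_g$ lies in the sum of the other
translates, and Lemma~\ref{lem:boxes} gives
$\dim M_k=O(k^{r'-1})=O(k^\rho)$.

When $\rho=0$, the bound shows that $M=Rv$ is finite-dimensional, for any
$v\ne0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Proposition~\ref{prop:finite} gives (i)$\Leftrightarrow$(ii). Under (ii), a
maximal left ideal $L$ is the annihilator of the generator $1+L$ of a
one-dimensional module. So (iii) follows from Lemma~\ref{lem:points}. Each
proper left ideal lies in a maximal one, so (iii) implies (iv). Under (iv), each
maximal left ideal is contained in, and hence equals, some $\mathfrak m_\ba$.
This gives (ii).

Proposition~\ref{prop:strong} gives (ii)$\Rightarrow$(v). If (v) holds and
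$\mathcal V(I)=\varnothing$, then $1\in\sqrt I$, which forces $1\in I$. Thus (v)
implies (iv).

The assertion for $\rho=0$ follows from Theorem~\ref{thm:growth}. The assertion
for $r=\rho=1$ follows from Proposition~\ref{prop:mixed}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:weights}}]
As $\rho=0$, we only need to identify $\Hc$.

\step{Step 1: The condition does not depend on the exponents.}
Put $L_{k,e}=D[z_1^{\pm1},\ldots,z_{k-1}^{\pm1}][t^{\pm1};\sigma^e]$, with the
$z_j$ central. Let $P(k,e)$ be the statement that its finite-dimensional simple
modules have dimension one. For $S\ne\varnothing$, a change of basis in $\Z^S$
gives $A_S\cong L_{|S|,e}$ with $e=\gcd(d_i:i\in S)$. A finite-dimensional
subspace stable under a bijective $x_i$ is stable under $x_i^{-1}$. So the
finite-dimensional simple $R$-modules with support $S$ are exactly those of
$A_S$.

Letting some $z_j$ act as $1$ shows that $P(n,1)$ implies $P(k,1)$ for $k\le n$.
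Next, $P(k,1)$ implies $P(k,e)$. Indeed, a finite-dimensional simple
$L_{k,e}$-module $N$ embeds in $L_{k,1}\otimes_{L_{k,e}}N$, which has a finite
filtration with one-dimensional factors. By Proposition~\ref{prop:finite}, $\Hc$
is therefore equivalent to $P(n,1)$. So we may take all $d_i=1$.

\step{Step 2: Equal automorphisms.}
For a zero or empty tuple, $\Hc$ asks that $(D,\sigma)$ be right algebraically
closed. Now let $\ba\in D^m$ have an entry $a=a_k\ne0$, and write $a_i=ac_i$. As
in \cite[Proposition~2.3]{HTT}, substitution shows that $\ba$ is admissible
exactly when the $c_i$ lie in $E_a$ and commute. In that case $C(\ba)$ is the
centralizer in $E_a$ of the $m-1$ elements $c_i$ with $i\ne k$. Moreover,
$(\ba,a)$ is admissible, and $\Int(a^{-1})\circ\sigma$ is the identity on
$C(\ba)$. Letting $m$ range up to $n-1$ gives the stated condition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:puiseux}}]
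We use the skew Newton--Puiseux theorem of Paran and Vo \cite{PV}: for each real
$q>0$, every nonconstant polynomial in $F[t;\varphi_q]$ is a product of linear
factors. Note also that for $q\ne1$ the eigenvectors of $\varphi_q$ over $\CC$
are the monomials $cs^\nu$.

\step{Step 1: Verify $\Hc$.}
Let $\ba\in F^m$ be admissible, and let $\tau=\sigma_{m+1}=\varphi_\mu$. The
field $C(\ba)$ is an intersection of fixed fields, so it is $F$ or $\CC$. In
both cases $(C(\ba),\tau)$ is right algebraically closed. By \eqref{eq:extend},
it remains to show that $\tau^\ell(\ba)\sim\ba$ implies $\tau(\ba)\sim\ba$.

If $q_i=1$ whenever $a_i\ne0$, then $\ba$ is equivalent only to itself. The
claim follows because $\tau$ and $\tau^\ell$ have the same fixed field.

Otherwise choose $k$ with $a_k\ne0$ and $q_k\ne1$, and write
$a_k=cs^{\nu_k}\exp\bigl(\sum_{\epsilon>0}b_\epsilon s^\epsilon\bigr)$. Replace
$\ba$ by the equivalent tuple obtained from
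\[
u=\exp\Bigl(\sum_{\epsilon>0}\frac{b_\epsilon s^\epsilon}{1-q_k^\epsilon}\Bigr).
\]
Then $a_k=cs^{\nu_k}$. Admissibility now gives $\sigma_k(a_j)=q_j^{\nu_k}a_j$,
so each nonzero $a_j$ is a monomial, of degree $\nu_j$ say. The hypothesis
provides $w\in F^\times$ with $\sigma_j(w)/w=\mu^{\ell\nu_j}$ for all these $j$.
If $w$ has order $\nu$, then $q_j^\nu=\mu^{\ell\nu_j}$. Hence $s^{\nu/\ell}$
realizes $\tau(\ba)\sim\ba$.

\step{Step 2: Decide the Nullstellensatz.}
If $\rho=0$, apply Theorem~\ref{thm:main}. If $\rho>0$, the $q_i$ are not all
nonnegative integer powers of one number. So there are $q_i,q_j\ne1$ such that
$\log q_i/\log q_j$ is irrational or is a negative rational. In the first case
put $p=p'=1$. In the second choose integers $p,p'\ge1$ with $q_i^pq_j^{p'}=1$.

Suppose that $\ba$ is a zero of the nonunit $x_i^px_j^{p'}-s$. Then $a_i$ and
$a_j$ are nonzero, and their orders satisfy $p\nu_i+p'\nu_j=1$. Comparing
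leading coefficients in the admissibility equation gives
$\nu_j\log q_i=\nu_i\log q_j$. In the first case this forces $\nu_i=\nu_j=0$,
and in the second $p\nu_i+p'\nu_j=0$. Both are impossible.

Finally, $\Lambda$ is the kernel of $\alpha\mapsto\prod q_i^{\alpha_i}$, and
every free abelian group of finite rank embeds in the multiplicative group of
positive reals.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:generic}}]
Take $K$ and $c$ from Proposition~\ref{prop:generic}.

For (i), we may assume that the left ideal $I$ is maximal. Let $p\in I$ be the
given polynomial, and let $S$ be the support of $M=R/I$. If $S=\varnothing$,
then $\dim M=1$. Otherwise let $J\subseteq A_S$ be the annihilator of $1+I$. If
$|S|=n$, then $J$ contains the thin element $x^{-\alpha}p$, where $\alpha$ is an
exponent of $p$. If $0<|S|<n$, then $J\ne0$ because $A_S$ is not a division
ring, and its nonzero elements are thin.

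In both cases $AJ$ is thin, and it is proper because $A$ is free over $A_S$. So
$J$ kills a nonzero element of $K$, which gives an embedding of the simple
module $M=A_S/J$ in $K$. Thus $\dim M=1$, and $I$ has a zero.

Each vector of a finite-dimensional module is killed by a nonzero polynomial in
$x_1$. So (i) and Proposition~\ref{prop:finite} give (ii).

Suppose $f(\ba)=0$. Then all $a_i$ are nonzero, since otherwise $f(\ba)=1$.
Hence $K_\ba$ is an $A$-module. The annihilator of $1\in K_\ba$ is a proper left
ideal containing $f$ and the thin element $x_1-a_1$. It kills a nonzero element
of $K$, contrary to Proposition~\ref{prop:generic}(ii). This proves (iii).

Finally, let $L$ be a maximal left ideal of $R$ containing $f$. By (i) and
(iii), $L\cap R_{n-1}=0$. The growth of $R/L$ is therefore at least
$\binom{k+n-1}{n-1}$. Since $\Lambda=0$, we have $\rho=n-1$, and (iv) follows.
\end{proof}

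\section{Specializations and examples}\label{sec:examples}

\subsection{Opposite signs}
Over a field, $\Cc(2)$ forces every $\sigma_i$ to be the identity. So the
Nullstellensatz never holds over a field when $r=\rho=1$. For instance, it fails
for $k[x_1,x_2;\sigma,\sigma^{-1}]$ whenever $\sigma$ has infinite order. Over
division rings it can hold.

\begin{example}
By \cite[Theorem~5.2]{AryCentral}, every division ring embeds in one that is
\emph{centrally algebraically closed}: centralizers of all finite commuting
tuples, including the empty one, are right algebraically closed. We iterate the
construction of \cite[Theorem~1.3]{HTT}.

Start with $D_0=\CC$ and $u_0=1$. Given $D_j$ and $\sigma=\Int(u_j)$, adjoin a
central indeterminate $w_j$ and put $\sigma(w_j)=2w_j$. Embed the fraction ring
of $D_j(w_j)[u_{j+1};\sigma]$ in a centrally algebraically closed ring
$D_{j+1}$, and extend $\sigma$ by $\Int(u_{j+1})$. No nonzero power of $\sigma$
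is inner on $D=\bigcup_jD_j$, because $D_j$ commutes with $w_j$.

Let $\sigma_i=\sigma^{d_i}$ with exponents of both signs, so that $r=\rho=1$.
Over $D_j$ the elements $u_j^{-d_i}x_i$ are central variables, and the
Nullstellensatz holds there. A proper left ideal over $D$ has finitely many
generators, all defined over some $D_j$. They have a common zero in $D_j^n$. So
the Nullstellensatz holds over $D$.
\end{example}

\subsection{The Nullstellensatz in every rank}
In Step~1 of Proposition~\ref{prop:generic}, use all proper left ideals instead
of the thin ones. The proof of Theorem~\ref{thm:generic}(i) then applies to
every maximal left ideal. This gives a field with $n$ commuting automorphisms of
rank $n$ for which the Nullstellensatz holds.

\subsection{Why ordinary powers are not sufficient}
The set $\sqrt I$ cannot be replaced by the set of polynomials having a power in
$I$. Take $R=F[x;\varphi_q]$ with $q\ne1$, and $I=R(x-1)^2$. Both composition
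factors of $R/I$ are isomorphic to $F_1$. So a zero of $I$ has the form
$\varphi_q(u)/u$ with $(\varphi_q-1)^2u=0$, and therefore equals $1$. The
polynomial $f=s(x-1)$ vanishes there, but
\[
f^N\equiv(q-1)(q^2-1)\cdots(q^{N-1}-1)\,s^N(x-1)\not\equiv0\pmod I.
\]

\subsection{Why derivations are excluded}
The hypothesis in \cite{ArySkew} cannot be dropped for $\delta\ne0$. In
$R=\CC(t)[x_1,x_2;\id,d/dt]$, the element $w=x_2-x_1-t$ commutes with $\CC(t)$
and satisfies $wx_1=x_1w+1$. The module $R/Rw$ has basis $1,x_1,x_1^2,\ldots$,
and $w$ sends $x_1^j$ to $jx_1^{j-1}$. It is therefore simple and
infinite-dimensional.

\end{document}
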